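# The largest rate of spin induced excitations in light WIMP searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the rate of light WIMP scattering on electron spins can be, given an energy threshold $\Delta$. We derive upper bounds for any target in equilibrium, including magnetic materials, and show that exactly solvable targets reach them. For the lightest WIMPs the largest transition strength per spin is $K/\Delta$, where $K$ measures the interactions that break spin rotation symmetry. At any fixed WIMP mass the largest rate grows only as $\Delta^{-1/3}$ when the threshold is lowered, and we obtain the exact coefficient. A model cluster of ten ions gives, per ion, 84 times the rate of an atomic Zeeman transition of the same energy.

## I. Introduction

Cosmological observations show that most of the matter in the universe is dark [1], but its constituents have not been detected. If they are no heavier than the electron, their kinetic energy in our galaxy is about an eV or less. Such particles, here called light WIMPs, are hard to see through ionization [2], and one turns to excitations of lower energy.

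Vergados [3] proposed spin induced atomic transitions between Zeeman levels or spin-orbit partners. His rate is a kinematical factor times a squared spin matrix element $C^2$, whose largest value in his targets is 2. Other spin excitations have since been studied: magnons [4–7], crystal field excitations in praseodymium [8] and nitrogen-vacancy (NV) centers [9]. These calculations treat one target at a time and do not tell us how much a better target could gain.

For WIMPs coupled to the electron density, sum rules limit the gain. This was shown by Lasenby and Prabhu [10] and sharpened by Barker et al. [11]. Catena and Iglicki [12] extended the method to spin couplings. As Hochberg et al. [8] pointed out, however, that extension assumes a static spin susceptibility bounded by a fixed multiple of $q^2$, where $q$ is the momentum transfer. This fails in magnetic targets. A more general bound is announced in [8], but we are not aware that it has appeared.

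Here we bound the rate with no assumption on the susceptibility, and we construct targets that reach the bounds. We find the following.

i) For the lightest WIMPs, the best possible replacement for $C^2$ is $K/\Delta$, with $K$ fixed by a sum rule. See Eqs. (10) and (19).

ii) For every WIMP mass, the best possible rate at low threshold is proportional to $n^{2/3}(K/\Delta)^{1/3}$, where $n$ is the density of spins. This law, with its exact coefficient, is our main result, Eq. (22).

iii) For heavier WIMPs on magnetic ions, the rate is at most that of the best independent ions plus an explicit collective term. Both fall as the inverse WIMP mass. See Eq. (15).

Several ingredients are known. Coherent enhancement goes back to Dicke [13]. It was applied to dark matter in [14], and its dependence on entanglement was bounded in [15]. Our energy weighted sum rules are of the type found by Kurath [16] and by Hohenberg and Brinkman [17]. The combination of a pointwise bound with a total moment sum rule is familiar from the theory of magnetic order [18]. What is new is the solution of the optimization problem for the rate.

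Section II defines the model and section III derives the upper bounds. Section IV constructs the targets, and section V compares with earlier work. We set $\hbar=c=k_B=1$.

## II. The particle model

### A. Fermion WIMPs with an axial coupling

Exchange of the $Z$, or of another heavy boson with axial couplings, gives the interaction

$$V=G\,\boldsymbol\sigma_\chi\cdot\sum_e\boldsymbol\sigma_e\,\delta^3(\mathbf r_\chi-\mathbf r_e),\qquad \sigma_0\equiv\frac{G^2m_e^2}{\pi}.\tag{1}$$

We take unpolarized WIMPs and use the Born approximation. Following [3], we write

$$x=\frac{m_\chi}{m_e},\qquad y=\frac{v}{v_0},\qquad \Lambda=\frac{\rho_\chi}{m_e}\sigma_0v_0N .$$

Here $v_0=220$ km/s, $\rho_\chi$ is the local WIMP mass density and $N$ is the number of spins. The benchmark of [3] is $\Lambda=1.7\times10^{-3}$ per year for $N=10^{24}$. We also use $p_0=m_ev_0=0.19$ Å$^{-1}$.

Brackets $\langle\cdots\rangle_v$ denote the average over WIMP velocities. The distribution is arbitrary, provided the speeds are bounded and $\langle1/y\rangle_v$ is finite.

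### B. The target and the event rate

The target consists of $N$ spins $\mathbf S_j$ of magnitude $s$ at positions $\mathbf r_j$. We treat two cases together:

a) The spins are all the electrons of the material. Then $s=1/2$, the $\mathbf r_j$ are operators, and the form factor $F$ below equals 1.

b) The spins are magnetic ions at fixed positions, with a normalized spherical spin density whose form factor is $F(q)$. Then $|F|\le F(0)=1$, and only transitions within the ionic spin multiplets are counted.

The target is in equilibrium at temperature $T\ge0$, with Boltzmann weights $w_i$. We define

$$O_a(\mathbf q)=2\sum_jS_j^ae^{i\mathbf q\cdot\mathbf r_j},$$

$$W(q,\omega)=\frac1N\int\frac{d\Omega_q}{4\pi}\sum_{a,i,f}w_i\,|\langle f|O_a(\mathbf q)|i\rangle|^2\,\delta(\omega-E_f+E_i).\tag{2}$$

We average over the orientation of the target, as for a gas or a powder. For a fixed crystal our upper bounds remain valid if the velocity distribution is replaced by its maximum over directions.

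The golden rule gives

$$\sigma v=2\pi G^2N\int\frac{d^3q}{(2\pi)^3}\,F^2(q)\,W\!\left(q,\ \mathbf q\cdot\mathbf v-\frac{q^2}{2m_\chi}\right).$$

We count the events that deposit an energy $\omega\ge\Delta$. Let

$$p=m_\chi v,\qquad p'=\sqrt{p^2-2m_\chi\Delta},\qquad y'=\frac{p'}{m_\chi v_0}.$$

WIMPs with $p^2<2m_\chi\Delta$ do not contribute. Trading the angle between $\mathbf q$ and $\mathbf v$ for $\omega$, we obtain the event rate

$$R=\frac{\Lambda}{2xp_0^2}\left\langle\frac Iy\right\rangle_v,\qquad I=\int_{p-p'}^{p+p'}dq\,qF^2(q)\int_\Delta^{qv-q^2/2m_\chi}d\omega\,W(q,\omega).\tag{3}$$

Equivalently,

$$R=\Lambda x\,\langle y'C^2_{\rm eff}\rangle_v,\qquad C^2_{\rm eff}=\frac{I}{2pp'}.\tag{4}$$

For $F=1$ and $W=C^2\delta(\omega-\Delta)$ one has $C^2_{\rm eff}=C^2$, and Eq. (4) is the atomic excitation rate of [3].

## III. The WIMP-electron rate for an arbitrary target

### A. The energy weighted sum rule

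We need the total strength, the strength above threshold and the first moment:

$$W_0(q)=\int W\,d\omega,\qquad W_\Delta(q)=\int_{\omega\ge\Delta}W\,d\omega,\qquad W_1(q)=\int\omega W\,d\omega .$$

Since $O_a(-\mathbf q)=O_a(\mathbf q)^\dagger$ and the state is stationary,

$$W_1(q)=\frac1{2N}\int\frac{d\Omega_q}{4\pi}\sum_a\big\langle[O_a^\dagger,[H,O_a]]\big\rangle .\tag{5}$$

In case a) we take the Pauli Hamiltonian of the material. It contains the kinetic energies, all Coulomb interactions, static external fields and a spin term $H_s=\sum_j\boldsymbol\sigma_j\cdot\mathbf b_j$. The operator $\mathbf b_j$ may depend on all positions and on nuclear spins, and it may be linear in $\mathbf p_j$. It contains no electron spin and no other electron momentum. Thus $H_s$ includes the Zeeman, spin-orbit and hyperfine couplings. The Breit interaction and the relativistic correction to the kinetic energy are left out.

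Commutators between different electrons vanish in Eq. (5). The one-electron operator $o=\sigma^ae^{i\mathbf q\cdot\mathbf r}$ is unitary, so

$$\tfrac12[o^\dagger,[H,o]]=\tfrac12(o^\dagger Ho+oHo^\dagger)-H.$$

The two conjugations shift $\mathbf p$ by $\pm\mathbf q$, and terms linear in $\mathbf q$ cancel. The kinetic energy leaves $q^2/2m_e$ for each $a$. Because $\sum_a\sigma^a\boldsymbol\sigma\sigma^a=-\boldsymbol\sigma$, the spin term leaves $-4\boldsymbol\sigma\cdot\mathbf b$ in total. Hence

$$W_1(q)=-\frac{4\langle H_s\rangle}{N}+\frac{3q^2}{2m_e}.\tag{6}$$

The corresponding identity for case b) is derived in the Appendix. In both cases

$$W_1(q)\le K+\kappa q^2 .\tag{7}$$

The energy $K$ comes only from interactions that break spin rotation symmetry. Kinetic energy and isotropic exchange contribute only to $\kappa$. Equation (7) is the only property of the Hamiltonian that our bounds use.

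As a check, take one electron with spin-orbit coupling $\zeta\,\mathbf l\cdot\mathbf s$ in the level $j=l-1/2$. Equation (6) gives $K=2\zeta(l+1)$, while the splitting is $\zeta(l+1/2)$. The total strength to the partner level must therefore be $4(l+1)/(2l+1)$. The coefficients of [3] indeed add up to $\frac43+\frac89+\frac49=\frac83$ for $l=1$, and to $\frac85+\frac{16}{25}+\frac4{25}=\frac{12}5$ for $l=2$.

### B. The lightest WIMPs

Exchanging $i$ and $f$ in Eq. (2) gives $W(q,-\omega)=e^{-\omega/T}W(q,\omega)$. Therefore

$$W_1(q)=\int_0^\infty\omega\,(1-e^{-\omega/T})\,W(q,\omega)\,d\omega .\tag{8}$$

The factor multiplying $W$ is positive and increasing. With $\Delta_T=\Delta(1-e^{-\Delta/T})$, it follows that

$$W_\Delta(q)\le\frac{K+\kappa q^2}{\Delta_T}.\tag{9}$$

This step parallels the use of sum rules in [10,11]. Inserting it in Eq. (3) and using $F^2\le1$, we find

$$\boxed{\,C^2_{\rm eff}\le\frac{K+\kappa\,(p^2+p'^2)}{\Delta_T}\,}\tag{10}$$

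For the Maxwellian distribution of [3], $\langle y\rangle_v\le1.48$ and $\langle y^3\rangle_v\le4.73$. Any material described by the Pauli Hamiltonian thus obeys

$$R\le\Lambda x\,\frac{1.48\,K+3.91\,x^2\ {\rm eV}}{\Delta_T},\qquad K=-\frac{4\langle H_s\rangle}N,$$

where $N$ counts all its electrons.

### C. WIMPs of any mass

Equation (10) would allow the rate to grow as $1/\Delta$. This growth cannot continue, because a large strength requires many spins to act coherently, and these occupy a large volume.

To make this precise, let $\gamma_\ell(\mathbf r)=(2\pi\ell^2)^{-3/2}e^{-r^2/2\ell^2}$. We say that the target has density at most $n$, on scales above $\ell_0$, if

$$\frac1N\sum_{j\ne k}\langle\gamma_\ell(\mathbf r_j-\mathbf r_k)\rangle\le n\qquad\text{for all }\ell>\ell_0 .\tag{11}$$

The left side is the mean density of other spins around a given spin, at resolution $\ell$. Any subset of a simple cubic lattice of spacing $a$ satisfies Eq. (11) with $n=a^{-3}$ and $\ell_0=0$ (see the Appendix).

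By completeness,

$$W_0(q)=\frac4N\sum_{j,k}\langle\mathbf S_j\cdot\mathbf S_k\,j_0(qr_{jk})\rangle,\qquad j_0(u)=\frac{\sin u}u.$$

We integrate against $q^2e^{-q^2\ell^2/2}$, which turns $j_0(qr)$ into $2\pi^2\gamma_\ell(r)\ge0$. For $j\ne k$ the operator $\mathbf S_j\cdot\mathbf S_k$ is at most $s^2$ and commutes with the positions. Writing $\mu=4s(s+1)$, we get

$$\int_0^\infty q^2\,U\,W_0\,dq\le\mu\int_0^\infty q^2\,U\,dq+8\pi^2s^2n\,U(0)\tag{12}$$

for $U=e^{-q^2\ell^2/2}$. By linearity it holds for every positive superposition of such Gaussians with $\ell>\ell_0$.

The function $e^{(Q^2-q^2)\ell^2/2}$ is at least 1 for $q\le Q$. Consequently

$$\int_0^Qq^2W_0\,dq\le B(Q)\equiv\inf_{\ell>\ell_0}e^{Q^2\ell^2/2}\left[8\pi^2s^2n+\sqrt{\frac\pi2}\,\frac{\mu}{\ell^3}\right].\tag{13}$$

Taking $\ell\propto Q^{-1/2}$ shows that $B(Q)\to8\pi^2s^2n$ as $Q\to0$.

Now fix $Q$, and put $A=(K+\kappa Q^2)/\Delta_T$ and $q_*^3=3B(Q)/A$. For all $q\ge0$,

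$$q\le\frac{q^2}{q_*}+q\,\max\left(0,\,1-\frac q{q_*}\right).$$

We multiply by $W_\Delta$ and integrate up to $Q$. In the first term we use $W_\Delta\le W_0$ and Eq. (13), and in the second we use $W_\Delta\le A$. This is the bathtub argument [19], and it gives

$$\int_0^QqW_\Delta\,dq\le\frac{B(Q)}{q_*}+\frac{Aq_*^2}6=\frac{Aq_*^2}2 .$$

For $Q<q\le2p$ we use $q\le q^2/Q$ and Eq. (13) again. Thus, for every $Q>0$,

$$\boxed{\,I\le\frac12\left(\frac{K+\kappa Q^2}{\Delta_T}\right)^{1/3}[3B(Q)]^{2/3}+\frac{B(2p)}Q\,}\tag{14}$$

The last term may be dropped if $Q\ge2p$.

### D. Heavier WIMPs on magnetic ions

Consider case b) with $\ell_0=0$. Suppose that $F^2$ is a positive superposition of Gaussians, as it is for a Gaussian or a hydrogenic $1s$ spin density. Define $q_F^2=2\int_0^\infty qF^2dq$.

As in Ewald summation, we insert $1={\rm erfc}(q/Q)+{\rm erf}(q/Q)$ in Eq. (3). The first part is bounded by Eq. (9), using

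$$\int_0^\infty u\,{\rm erfc}\,u\,du=\frac14,\qquad\int_0^\infty u^3\,{\rm erfc}\,u\,du=\frac3{16}.$$

For the second part we apply Eq. (12) to

$$U(q)=F^2(q)\,\frac{{\rm erf}(q/Q)}q=F^2(q)\,\frac2{\sqrt\pi}\int_0^{1/Q}e^{-q^2t^2}dt .$$

This is a positive superposition of Gaussians, with $qU\le F^2$ and $U(0)=2/(\sqrt\pi Q)$. Hence, for every $Q>0$,

$$\boxed{\,I\le\frac{\mu q_F^2}2+\frac{4KQ^2+3\kappa Q^4}{16\Delta_T}+\frac{16\pi^{3/2}s^2n}Q\,}\tag{15}$$

The right side is independent of the WIMP mass, so the resulting bound on $R$ falls as $1/x$.

## IV. Collective atomic excitations

We now construct targets of type b) that reach these bounds. Throughout this section $T=0$.

Take $M$ ions on a connected piece of a simple cubic lattice of density $n=a^{-3}$, with $Ms$ an integer. Give them a ferromagnetic exchange between neighbors and an easy plane anisotropy:

$$H=-J\sum_{\langle jk\rangle}\mathbf S_j\cdot\mathbf S_k+\Delta\,(S^z_{\rm tot})^2,\qquad J>0 .\tag{16}$$

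The two terms commute. The first is minimized only by the multiplet of total spin $Ms$, whose states are symmetric under permutations of the ions. The unique ground state is therefore $|Ms,0\rangle$. The states $|Ms,\pm1\rangle$ lie at energy $\Delta$ above it.

Let $\phi(\mathbf q)=M^{-1}\sum_je^{i\mathbf q\cdot\mathbf r_j}$. By permutation symmetry, $O_a(\mathbf q)$ projected on the multiplet equals $2\phi(\mathbf q)S^a_{\rm tot}$. The strength per ion of the line at $\omega=\Delta$ is then

$$A_M|\phi(\mathbf q)|^2,\qquad A_M=4s(Ms+1).\tag{17}$$

We also need the first moment. By the same symmetry, $\langle S_j^xS_k^x+S_j^yS_k^y\rangle$ has one value $d$ for $j=k$ and one value $c$ for $j\ne k$. Summing over $j$ and $k$ gives $4d+4(M-1)c=A_M$. Since $4d\le\mu\le A_M$, we have $c\ge0$. The total strength of the components $a=x,y$ is therefore

$$W_\perp=A_M|\phi|^2+4(d-c)(1-|\phi|^2)\le\min\left(A_M,\ A_M|\phi|^2+\mu\right).\tag{18}$$

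These components change $S^z_{\rm tot}$ by one unit, while $O_z$ conserves it. The anisotropy thus contributes to $W_1$ exactly $\Delta$ times the angular average of $W_\perp$. By Eq. (A1) the exchange contributes at most $4Js^2a^2q^2$. So Eq. (7) holds with

$$K=A_M\Delta,\qquad\kappa=4Js^2a^2.$$

A macroscopic target consists of many uncoupled clusters. Each inelastic transition excites a single cluster, so their strengths add.

### A. Some general trends

**i) The lightest WIMPs.** Let $r^2$ be the sum of the mean square radii of the cluster and of the ionic spin density. From $j_0(u)\ge1-u^2/6$, the angular average of $F^2|\phi|^2$ is at least $1-q^2r^2/3$. Equations (3) and (17) then give

$$C^2_{\rm eff}\ge\frac K\Delta\left[1-\frac{(p^2+p'^2)\,r^2}3\right].\tag{19}$$

This meets Eq. (10) when $pr\ll1$ and $\kappa p^2\ll K$. For a single pointlike ion of integer spin there is no exchange, and Eq. (10) is an equality at every mass.

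**ii) Low thresholds at fixed WIMP mass.** Fix $s$, $n$, $\ell_0$, $F$, $K>0$ and $\kappa\ge0$. Let $R_{\max}/\Lambda$ be the supremum of $R/\Lambda$ over all targets, of any size, that satisfy Eqs. (7) and (11).

We multiply Eq. (14) by $\Delta^{1/3}$ and let first $\Delta\to0$ and then $Q\to0$. Uniformly in the target and in the bounded WIMP speed,

$$\limsup_{\Delta\to0}\Delta^{1/3}I\le\tfrac12K^{1/3}(24\pi^2s^2n)^{2/3}.\tag{20}$$

This upper bound holds in case a) as well.

To reach it, the strength must fill a ball in momentum space uniformly. We take cubic clusters and twist them, by conjugating Eq. (16) with $\exp(i\sum_j\mathbf k\cdot\mathbf r_j\,S_j^z)$. This preserves the spectrum and multiplies $S_j^\pm$ by $e^{\pm i\mathbf k\cdot\mathbf r_j}$. Raising and lowering contribute equally in the untwisted state. Hence $|\phi(\mathbf q)|^2$ in Eqs. (17) and (18) is replaced by

$$\tfrac12\left[\,|\phi(\mathbf q+\mathbf k)|^2+|\phi(\mathbf q-\mathbf k)|^2\right].$$

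We distribute the twists of the different clusters uniformly in the ball $|\mathbf k|<q_0$, where

$$q_0^3=\frac{24\pi^2s^2n}{A'},\qquad A'=\frac K\Delta-2\mu .$$

For small $\Delta$ we have $A'>0$ and $q_0<\pi/a$. The mean strength of the line becomes

$$A'\left(1+\frac1{Ms}\right)\int_{|\mathbf k|<q_0}D_M(\mathbf q-\mathbf k)\,d^3k,\qquad D_M=\frac{M|\phi|^2}{(2\pi)^3n}.\tag{21}$$

Here $D_M$ is the Fejér kernel. It is nonnegative and has unit integral over a Brillouin zone, and its weight concentrates at the zone center as $M\to\infty$. The integral in Eq. (21) is therefore at most 1 for every $\mathbf q$, and it tends to 1 for $q<q_0$.

This target is admissible. Equation (11) holds if all clusters lie on one lattice. By Eq. (18),

$$W_1\le\Delta\left[A'\left(1+\frac1{Ms}\right)+\mu\right]+O(J).$$

The $O(J)$ term is uniform in $\mathbf q$, $\mathbf k$ and $M$, because there are at most three bonds per ion and each has a bounded double commutator. For large $M$ and small $J$ the right side is strictly below $K$, so Eq. (7) holds. Since $\phi$ is uniformly continuous, finitely many twists reproduce the average to any accuracy.

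Letting $M\to\infty$, we obtain

$$\liminf_{M\to\infty} I\ge A'\int_{p-p'}^{p+p'}qF^2(q)\,\Theta(q_0-q)\,dq,$$

with $\Theta$ the step function. As $\Delta\to0$, the radius $q_0$ vanishes as $\Delta^{1/3}$, whereas $p-p'$ vanishes as $\Delta$. The right side is then asymptotic to $A'q_0^2/2$, which is the value in Eq. (20).

The same targets serve for all velocities, so Fatou's lemma carries this lower bound over to the velocity average. Together with Eq. (20), this proves that for every WIMP mass

$$\boxed{\,R_{\max}=\Lambda\,\frac{(3\pi^2s^2n)^{2/3}}{x\,m_e^2v_0^2}\left\langle\frac1y\right\rangle_v\left(\frac K\Delta\right)^{1/3}[1+o(1)],\qquad\Delta\to0\,}\tag{22}$$

Neither the exchange parameter $\kappa$ nor the ionic form factor enters the leading term.

**iii) Untwisted clusters.** Each twisted cluster has an anisotropy energy per ion much larger than $K$, and only the mixture satisfies Eq. (7). It is natural to ask how much is lost if every cluster must satisfy it separately.

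Let $\kappa>0$ and $J\le\kappa/(4s^2a^2)$. Take untwisted spherical clusters of radius $L$, with $M$ as large as $A_M\le K/\Delta$ permits. As $\Delta\to0$,

$$\frac K\Delta\simeq\frac{16\pi}{3}s^2nL^3,\qquad\phi\to\frac{3j_1(qL)}{qL},$$

where $j_1$ is the spherical Bessel function. Since $\int_0^\infty j_1^2(u)\,du/u=1/4$, Fatou's lemma gives $I\ge[9A_M/4L^2]\,[1-o(1)]$. Comparison with Eq. (22) yields

$$\liminf_{\Delta\to0}\frac{R}{R_{\max}}\ge\left(\frac9{2\pi^2}\right)^{1/3}\approx0.77 .\tag{23}$$

Plain easy plane clusters thus come within about 23% of the optimum.

**iv) Heavier WIMPs.** For single ions of integer spin, Eq. (17) gives $I\to\mu q_F^2/2$ as $x\to\infty$. This is the first term of Eq. (15). The other two terms bound everything that collective behavior can add.

### B. Some special targets

**i) Single easy plane ions.** An ion of integer spin with $H=D(S^z)^2$ and $D>0$ is the case $M=1$. For $s=1$ the strength is 8, and this is the NV transition of [9]. For $s=2$ it is 24. Hydrated Fe$^{2+}$ comes close to this case, with $D$ of roughly 1.5 meV and a small rhombic term [20].

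**ii) Ferromagnetic clusters.** Couple $M$ such ions, with parallel axes, by an exchange much stronger than $D$. By the Wigner-Eckart theorem, $\sum_j(S_j^z)^2$ acts in the lowest multiplet as a constant plus a multiple of $(S^z_{\rm tot})^2$. Comparing the two highest magnetic substates fixes the multiple. To first order in $D$ one recovers the levels of Eq. (16) in this multiplet, with the standard result [21]

$$\Delta=D\,\frac{2s-1}{2Ms-1}.$$

For $s=2$, $D=1.5$ meV and $M=10$, we find $\Delta=0.115$ meV and $A_M=168$. This is practically the energy of the $s_{1/2}$ Zeeman transition at 1 T, whose strength is 2.

At $x=0.1$ and with the benchmark $\Lambda$, Eq. (4) gives about $4\times10^{-2}$ events per year for the clusters. The Zeeman transition gives $5\times10^{-4}$. For $r\approx3$ Å the size correction in Eq. (19) is below 1%.

## V. Comparison with other targets and bounds

Table I lists strengths at small momentum transfer in a common normalization.

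**Table I.** Strength per magnetic atom or ion at $q\to0$.

| Target | $C^2_{\rm eff}$ |
|---|---|
| $s_{1/2}$ Zeeman transition [3] | 2 |
| $d_{3/2}$ ground level, all four lines [3] | 66/25 |
| $p_{1/2}$ ground level, all four lines [3] | 26/9 |
| NV center [9] | 8 |
| Magnon of a saturated ferromagnet, $s\le7/2$ | $4s\le14$ |
| Easy plane ion, $s=2$ | 24 |
| Cluster of ten such ions | 168 |
| Upper limit at $T=0$ | $K/\Delta$ |

The collective gain is confined to light WIMPs. The leading terms of Eqs. (10) and (22) cross at $2p=(24\pi^2s^2n\Delta/K)^{1/3}$. For $s=2$, $n=0.03$ Å$^{-3}$, $K/\Delta=168$ and $v=v_0$, this corresponds to $x\approx1.5$.

For heavy WIMPs we keep these values and take, for illustration, $\Delta=0.115$ meV, $\kappa=1$ eV Å$^2$ and $q_F=5$ Å$^{-1}$. At $T=0$, Eq. (15) with $Q=0.3$ Å$^{-1}$ gives $I\le353$ Å$^{-2}$, while independent ions approach 300 Å$^{-2}$. With these parameters no magnetic structure can gain more than 18% in the heavy limit.

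Equation (15) also limits the linear growth with $x$ found in [3], where the form factor was omitted. For a hydrogenic $1s$ Zeeman transition, $q_F^2=4/(3a_B^2)$ with $a_B$ the Bohr radius. Equation (3) then gives $R\le56\Lambda/x$ directly. At $x=100$ this is about 500 times below the pointlike value. Form factor suppression itself is well known [6,7,9]. What Eq. (15) adds is that correlations between ions cannot undo the $1/x$ decrease.

The bounds of [10–12] rely on the inverse moment $\int W\,d\omega/\omega$ being of order $q^2$ at small $q$. A single Zeeman line already has inverse moment $2/\Delta$ at $q=0$. Our bounds use Eq. (12) instead, and so they cover the magnetic targets of [3–9]. For nonmagnetic insulators that satisfy its assumption, the bound of [12] may be numerically stronger than ours.

## VI. Discussion

We have replaced the target dependent coefficient of the atomic excitation rate by its best possible value. For the lightest WIMPs this value is $K/\Delta$. At fixed WIMP mass, the finite density of spins turns the $1/\Delta$ growth into the $\Delta^{-1/3}$ law of Eq. (22). In that regime, lowering the threshold by a factor of a thousand raises the best rate only tenfold. For heavy WIMPs, independent easy plane ions are close to optimal whenever the first term of Eq. (15) dominates.

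Equations (9) and (12) concern only the target. They therefore also constrain other mediators that couple to the electron spin, once the appropriate function of $q$ is inserted in Eq. (3).

The optimal targets are model Hamiltonians. The twisted clusters serve to show that the coefficient in Eq. (22) cannot be lowered under Eqs. (7) and (11). We have not identified a compound that realizes the ten-ion cluster, and we have not studied readout or backgrounds. Our rates are per spin, so ligands would reduce the rate per unit mass. Pumped or metastable targets lie outside the equilibrium assumption.

Within these limits, the results favor ferromagnetic clusters of integer total spin with an easy plane, their size chosen so that the lowest line lies just above the detector threshold.

## References

[1] Planck Collaboration, Astron. Astrophys. **641**, A6 (2020).

[2] R. Essig, J. Mardon and T. Volansky, Phys. Rev. D **85**, 076007 (2012).

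[3] J. D. Vergados, *Searching for light WIMPS via their interaction with electrons*, arXiv:1907.06864; see also arXiv:1812.08015.

[4] T. Trickle, Z. Zhang and K. M. Zurek, Phys. Rev. Lett. **124**, 201801 (2020).

[5] A. Esposito and S. Pavaskar, Phys. Rev. D **108**, L011901 (2023).

[6] G. Marocco and J. Wheater, Phys. Rev. D **112**, 035030 (2025).

[7] A. Berlin, A. J. Millar, T. Trickle and K. Zhou, arXiv:2504.02927.

[8] Y. Hochberg, M. Khalaf, A. Lenoci and R. Ovadia, arXiv:2510.25835.

[9] K. Ma, arXiv:2612.22651.

[10] R. Lasenby and A. Prabhu, arXiv:2110.01587.

[11] B. A. Barker et al., arXiv:2608.05282.

[12] R. Catena and M. Iglicki, arXiv:2501.18261.

[13] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[14] A. Arvanitaki, S. Dimopoulos and M. Galanis, arXiv:2408.04021.

[15] Z. Bogorad and R. Harnik, arXiv:2605.08337.

[16] D. Kurath, Phys. Rev. **130**, 1525 (1963).

[17] P. C. Hohenberg and W. F. Brinkman, Phys. Rev. B **10**, 128 (1974).

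[18] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[19] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorem 1.14.

[20] J. Telser et al., Magn. Reson. Chem. **43**, S130 (2005).

[21] A. Bencini and D. Gatteschi, *EPR of Exchange Coupled Systems* (Springer, 1990).

## Appendix

### 1. The sum rule for magnetic ions

Let

$$H=\sum_{j,\lambda}h_j^{(\lambda)}+\sum_{j<k}\sum_{\lambda=0}^2h_{jk}^{(\lambda)},$$

where $\lambda$ is the tensor rank under spin rotations. The one-ion terms are arbitrary and the two-ion terms are bilinear in the spins. For the latter, $\lambda=0$ is isotropic exchange, $\lambda=1$ is antisymmetric exchange, and $\lambda=2$ is symmetric anisotropic exchange or dipolar coupling.

The maps $\mathcal L_j^aX=[S_j^a,X]$ act as independent angular momenta on operators. Equation (5) reads

$$W_1=-\frac2N\sum_{j,k}j_0(qr_{jk})\,\langle\boldsymbol{\mathcal L}_j\cdot\boldsymbol{\mathcal L}_k\,H\rangle .$$

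On $h_j^{(\lambda)}$ we have $\boldsymbol{\mathcal L}_j^2=\lambda(\lambda+1)$. On $h_{jk}^{(\lambda)}$ we have $\boldsymbol{\mathcal L}_j^2=\boldsymbol{\mathcal L}_k^2=2$ and $2\boldsymbol{\mathcal L}_j\cdot\boldsymbol{\mathcal L}_k=\lambda(\lambda+1)-4$. Therefore

$$W_1=-\frac2N\sum_{j,\lambda}\lambda(\lambda+1)\langle h_j^{(\lambda)}\rangle-\frac2N\sum_{j<k,\,\lambda}\Big\{4+[\lambda(\lambda+1)-4]\,j_0(qr_{jk})\Big\}\langle h_{jk}^{(\lambda)}\rangle .\tag{A1}$$

Since $|j_0|\le1$ and $1-j_0(u)\le u^2/6$, Eq. (7) holds with

$$K=\frac2N\sum_{j,\lambda}\lambda(\lambda+1)\,|\langle h_j^{(\lambda)}\rangle|+\frac{12}N\sum_{j<k}\sum_{\lambda=1}^2|\langle h_{jk}^{(\lambda)}\rangle|,\qquad\kappa=\frac4{3N}\sum_{j<k}r_{jk}^2\,|\langle h_{jk}^{(0)}\rangle| .$$

### 2. The density condition on a cubic lattice

Put $t=a^2/(2\pi\ell^2)$ and $\theta(t)=\sum_{m\in\mathbb Z}e^{-\pi tm^2}$. For any subset of the lattice, the left side of Eq. (11) is at most $a^{-3}g(t)$, where

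$$g(t)=t^{3/2}\,[\theta(t)^3-1].$$

For $t\ge1$,

$$g(t)\le[\theta(1)^3-1]\,t^{3/2}e^{-\pi(t-1)}<0.29 .$$

For $t<1$, Jacobi's identity $\theta(t)=t^{-1/2}\theta(1/t)$ gives

$$g(t)=1-t^{3/2}\,[1-g(1/t)]<1 .$$

Hence Eq. (11) holds with $n=a^{-3}$ for all $\ell>0$.
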